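\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thry}{Theorem}[section]
\newtheorem{pr}[thry]{Proposition}
\newtheorem{lm}[thry]{Lemma}
\theoremstyle{definition}
\newtheorem{dt}[thry]{Definition}
\newtheorem{re}[thry]{Remark}
\numberwithin{equation}{section}
\def\C{\mathbb C}\def\R{\mathbb R}\def\P{\mathbb P}
\def\cA{\mathcal A}\def\cD{\mathcal D}\def\cE{\mathcal E}\def\cF{\mathcal F}
\def\cH{\mathcal H}\def\cI{\mathcal I}\def\cM{\mathcal M}\def\cN{\mathcal N}
\def\cO{\mathcal O}\def\cS{\mathcal S}\def\cW{\mathcal W}\def\cZ{\mathcal Z}
\def\gg{\mathfrak g}\def\hg{\mathfrak h}\def\pg{\mathfrak p}
\def\db{\bar\partial}\def\git{/\!\!/}
\def\End{\mathrm{End}}\def\Hom{\mathrm{Hom}}\def\Ext{\mathrm{Ext}}
\def\tr{\mathrm{tr}}\def\rk{\mathrm{rk}}\def\Pic{\mathrm{Pic}}\def\Vol{\mathrm{Vol}}
\def\st{\mathrm{st}}\def\pst{\mathrm{pst}}\def\gr{\mathrm{gr}}\def\Re{\mathrm{Re}\,}

\begin{document}

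\title[Holomorphic models around arbitrary reductions]{Hermite--Einstein moduli spaces on Gauduchon manifolds. Holomorphic models around arbitrary reductions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\cM$ be a moduli space of polystable bundles with fixed determinant, of any rank, on a compact Gauduchon manifold of any dimension. We give a holomorphic model of $\cM$ around every reduction, and globally around every Stein compact family of reductions, with no assumption on stabilizers or obstructions. The model is a ``quiver passage'': a space of quiver representations which are polystable for a weight depending on the representation itself. We recover Teleman's theorem on circles of regular rank 2 reductions on surfaces, and show that the Stein condition cannot be removed. As an application, $\cM$ is a complex space whenever the degree is a topological invariant. When it is not, we determine the unobstructed reductions across which the complex structure extends.
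\end{abstract}
\maketitle

\section{Introduction}

\subsection{Reductions in Hermite--Einstein moduli spaces}

Let $X$ be a compact connected complex $n$-manifold with a Gauduchon metric $g$, so that $\int_X\Lambda\partial\db u=0$ for every function $u$. We put $\deg\cF:=\int_X i\Lambda\,\tr F$, where $F$ is the curvature of a Chern connection on $\cF$. This normalization omits the usual factor $1/2\pi$. Fix a Hermitian bundle $(E,h)$ of rank $r$ and a holomorphic structure $\cD$ on $\det E$ for which $\det h$ is Hermite--Einstein.

Let $\cM^\st\subset\cM^\pst$ be the moduli spaces of stable and of polystable structures on $E$ with determinant $\cD$. The Kobayashi--Hitchin correspondence \cite{LY,LT} identifies $\cM^\pst$ with the moduli space of Hermite--Einstein connections with fixed determinant, and gives it its Hausdorff topology. The open subset $\cM^\st$ is a complex space \cite{LO}. The other points are the \emph{reductions}.

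A polystable bundle has the form $\cE=\bigoplus_i\cF_i\otimes V_i$, where the $\cF_i$ are stable, of the same slope and pairwise non-isomorphic, and the $V_i$ are Hermitian vector spaces. Put
$$V:=\bigoplus V_i,\qquad G:=\prod\mathrm{GL}(V_i),\qquad K:=\prod\mathrm U(V_i),\qquad \gg:=\bigoplus\End V_i .$$
We regard $\gg$ as an algebra of endomorphisms of $\cE$, with the product $\langle\xi,\xi'\rangle=\int_X\tr(\xi\xi'^*)$. Its Hermitian part is $\hg$, and an index $0$ means trace-free.

For $\beta\in A^{0,1}(X)$ put $\sigma_g(\beta):=\int_Xi\Lambda\partial\beta$. If $\db\beta=0$, the line bundle defined by $\db+\beta$ has degree $2\Re\sigma_g(\beta)$. We say that \emph{the degree is topological} if it vanishes on $\Pic^0(X)$, that is, if $\sigma_g$ vanishes on $\db$-closed forms. This holds when $g$ is balanced or $\Pic^0(X)$ is compact, and it fails on surfaces with odd $b_1$ \cite{LT}. Put $\sigma:=0$ if the degree is topological, and $\sigma:=\sigma_g$ otherwise. The formula
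\begin{equation}\label{tau}
\int_X\tr(\tau(\alpha)\xi)=\sigma(\tr(\alpha\xi))\qquad\forall\xi\in\gg
\end{equation}
defines a $G$-equivariant linear map $\tau:A^{0,1}(\End_0\cE)\to\gg_0$. It vanishes on $\db$-exact forms, so it is also defined on $H^1(\End_0\cE)$.

\subsection{Known holomorphic models. The problem}

For Kähler metrics, Buchdahl and Schumacher proved that a small deformation of a polystable bundle is (poly)stable exactly when the corresponding point of the Kuranishi space is so in the sense of invariant theory \cite{BS1}. They used this to construct a complex space of polystable bundles \cite{BS2}. Delloque \cite{De} obtained the polystability criterion and a local Kempf--Ness homeomorphism on balanced manifolds, for a large class of equations. These works rely on a moment map, and they need $d\omega_g^{n-1}=0$.

Without this condition $\cM^\pst$ need not be a complex space; it can be a closed disc \cite{Te1}. Teleman \cite[Theorem 1.1]{Te3} found a holomorphic model, the \emph{flip passage}, around a circle of reductions $L\oplus(\cD\otimes L^\vee)$. He assumes that $X$ is a surface with $p_g=0$ and $b_1=1$, that $r=2$ and $2c_1(L)\ne c_1(E)$, and that all the reductions of the circle are regular. His model is global along the circle, and smooth up to the boundary of the blowup moduli space. It has been applied in \cite{Te4,BTT}.
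\vspace{2mm}\\
{\bf Problem:} {\it Find a holomorphic model of $\cM^\pst$ around an arbitrary reduction on an arbitrary compact Gauduchon manifold. Decide whether the model is global along compact families of reductions, and when the complex structure of $\cM^\st$ extends.}

\subsection{Quiver passages and the holomorphic model theorem}

\begin{dt}
A \emph{family of reductions} consists of a complex manifold $B$, a compact set $T\subset B$ and a holomorphic bundle $\cE=\bigoplus\cF_i\otimes V_i$ on $B\times X$. The $\cE_b$ are holomorphic structures on $E$ with determinant $\cD$, and we require:
\begin{enumerate}
\item for $t\in T$ the $\cF_{i,t}$ are stable, of the same slope and pairwise non-isomorphic;
\item the map $k:T\to\cM^\pst$, $t\mapsto[\cE_t]$, is injective, and so are the Kodaira--Spencer maps $T_tB\to H^1(\End_0\cE_t)$ for $t\in T$.
\end{enumerate}
The family is \emph{Stein} if $T$ has a basis of Stein neighborhoods in $B$.
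\end{dt}

Every polystable bundle is a Stein family, with $B=T$ a point. A family for which $T$ is a totally real submanifold, such as a circle in $\Pic^c(X)\simeq\C^*$, is also Stein. We shrink $B$ around $T$ whenever convenient. Let $\theta(b)\in\hg_0$ act on $V_i$ by the scalar
$$\frac1{\Vol(X)}\Big(\frac{\deg\cF_{i,b}}{\rk\,\cF_i}-\frac{\deg\cD}r\Big).$$
Thus $\theta$ is central and vanishes on $T$.

A \emph{quiver bundle} over $B$ is a holomorphic $G$-subbundle $\cW$ of a finite rank bundle $\bigoplus\cW_{ij}\otimes\Hom(V_j,V_i)$, with an equivariant holomorphic bundle map $\tau:\cW\to\gg_0$. We identify $B$ with the zero section. A point $w\in\cW_b$ is a collection of linear maps $V_j\to V_i$, that is, a quiver representation. If a graded subspace $S=\bigoplus S_i\subset V$ is $w$-invariant, and $\pi_S\in\hg$ is its orthogonal projection, we put
$$d_w(S):=\langle\theta(b)+\tau(w)+\tau(w)^*,\pi_S\rangle .$$
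Since $\tau(w)$ preserves $S$, one has $d_{\gamma w}(\gamma S)=d_w(S)$ for $\gamma\in G$. We call $w$ \emph{stable} (\emph{semistable}) if $d_w(S)<0$ (respectively $\le0$) for all invariant $0\ne S\ne V$. We call it \emph{polystable} if $V$ is a direct sum of invariant subspaces $S_a$ such that $d_w(S_a)=0$, and $d_w(S)<0$ for all invariant $0\ne S\subsetneq S_a$.

Choose a $K$-invariant Hermitian metric on $\cW$. Define $\mu,m:\cW\to\hg_0$ by $\langle\mu(w),s\rangle=\langle s\cdot w,w\rangle$ for $s\in\hg$, and
$$\boxed{\,m(w):=\theta(b)+\tau(w)+\tau(w)^*+\mu(w)\,}$$
The \emph{quiver passage} is $Q:=Z(m)/K$, where $Z$ denotes the zero locus. If $\tau\neq 0$, then $m$ is not the fiberwise moment map of the metric, even up to a central constant. We will see nevertheless that $Q$ is the set of polystable $G$-orbits, and that its stable part $Q^\st$ is a complex manifold. We call a bundle \emph{unobstructed} if its Kuranishi space with fixed determinant is smooth, as it is when $H^2(\End_0\cE)=0$.

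\begin{thry}\label{main}
Let $(B,T,\cE)$ be a Stein family of reductions on a compact Gauduchon manifold. After shrinking $B$, there is a quiver bundle $\cW$ over $B$ with the following property. For every $K$-invariant Hermitian metric on $\cW$ there are a $K$-invariant open neighborhood $U$ of $T$ in $\cW$, a closed $K$-invariant complex subspace $\cN\subset U$, and a holomorphic family $(\cE_x)_{x\in\cN}$ extending $(\cE_b)$ and semiuniversal at the points of $T$, such that:
\begin{enumerate}
\item $\cE_x$ is stable, polystable or semistable if and only if $x$ is.
\item The map $x\mapsto[\cE_x]$ induces a homeomorphism $\chi$ from $(\cN\cap Z(m))/K$ onto an open neighborhood of $k(T)$ in $\cM^\pst$.
\item $\chi$ restricts to an isomorphism of complex spaces between the stable loci.
\item If $h^1(\End_0\cE_b)$ is locally constant, one can take for $\cW$ an invariant complement of the tangent bundle of $B$ in the bundle with fibers $H^1(\End_0\cE_b)$, with $\tau$ given by \eqref{tau}. If the $\cE_t$ are unobstructed, this applies and $\cN=U$.
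\end{enumerate}
\end{thry}

So $\cM^\pst$ is described around \emph{any} point $[\cE]$ by the equation $\tau(x)+\tau(x)^*+\mu(x)=0$ on the Kuranishi space $\cN\subset H^1(\End_0\cE)$. In the setting of \cite{Te3}, the theorem gives a global model along the circle also when it contains non-regular reductions.

Suppose that a circle acts on a manifold, freely outside the fixed locus. The quotient of the spherical blowup along the fixed locus is then a manifold with boundary. This defines the blowups $\hat Q$ and $\hat\cM$ below; for $\hat\cM$ one uses the Hermite--Einstein connections in a slice, as in \cite{Te2,Te3}.

\begin{thry}\label{blow}
In Theorem \ref{main}, suppose that $\cE=\cF_1\oplus\cF_2$ and that the degree is not topological. Suppose also that, for $t\in T$, the bundle $\cE_t$ is unobstructed and $T_tB=H^1(\End_0\cE_t)^G$. Then $\cW=\cH'\oplus\cH''$ has fibers $\Ext^1(\cF_{2,b},\cF_{1,b})\oplus\Ext^1(\cF_{1,b},\cF_{2,b})$, and $Q$ is the flip passage
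$$\big\{\tfrac12(|y'|^2-|y''|^2)+f(b)=0\big\}/S^1,\qquad f(b):=\tfrac12\big(\deg\cF_{1,b}-\tfrac{\rk\,\cF_1}r\deg\cD\big).$$
For small $U$, the map $\chi$ lifts to a diffeomorphism of manifolds with boundary between the corresponding open subsets of $\hat Q$ and $\hat\cM$. On the boundaries this is an isomorphism of smooth fiber bundles with fibers $\P(\cH'_b\oplus\bar\cH''_b)$.
\end{thry}

Teleman's theorem is the case $n=r=2$, $p_g=0$, $b_1=1$, $B=\Pic^c(X)$, $T=Z(f)$. Some condition on $T$ is necessary for a global model:

\begin{pr}\label{counter}
On a Kähler surface with $p_g=0$ and $b_1=2$ there is a family of rank 2 reductions, with $B=T$ an elliptic curve and all $H^2(\End_0\cE_t)=0$, with the following property. For $\cW$ as in Theorem \ref{main}(4), no open embedding of a neighborhood of $T$ in $Q$ into $\cM^\pst$ extends $k$ and is holomorphic on the stable locus.
\end{pr}

To state the application, choose a basis of each $V_i$. Let $\Gamma$ be the oriented graph whose vertices are these basis vectors, with $\dim\Ext^1(\cF_j,\cF_i)-\delta_{ij}$ arrows from $v\in V_j$ to $v'\in V_i$ whenever $v\ne v'$. A \emph{cycle} is a cycle of the underlying multigraph; it may have length 2.

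\begin{thry}\label{ext}
\begin{enumerate}
\item If the degree is topological, $\cM^\pst$ is a reduced complex space which contains $(\cM^\st)_{\rm red}$ as an open subspace.
\item Suppose that the degree is not topological, and let $\cE$ be an unobstructed polystable bundle with $\Gamma$ connected. The complex structure of $\cM^\st$ extends to a complex space structure on a neighborhood of $[\cE]$ if and only if every arrow of $\Gamma$ lies on a cycle and every cycle of $\Gamma$ is oriented.
\end{enumerate}
\end{thry}

If $\Gamma$ is disconnected in (2), no stable bundle lies near $\cE$, so there is nothing to extend. We do not treat the extension problem at obstructed points when the degree is not topological. For a flip passage the criterion reads $\rk\,\cH'=\rk\,\cH''=1$. Examples of extension and of non-extension appear in \cite{Te2,BTT}.

The plan of the proof is that of \cite{Te3}: build a holomorphic slice, reduce the Hermite--Einstein equation on it to a finite dimensional equation $\varphi=0$, and compare $\varphi$ with $m$. The reduction is also used in \cite{BS1,De}, and for $\tau=0$ Proposition \ref{king}(1) is King's theorem \cite{Ki}. The new step is the comparison. We show that $\varphi$ satisfies one inequality for each projection in $\gg$. A degree argument then moves zeros of $m$ to zeros of $\varphi$, and back, by \emph{uniformly bounded} elements of $G$.

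\section{$G$-quotients of quiver bundles}

\subsection{The equation $m=0$}

By a \emph{projection} we mean an orthogonal projection $\pi=\pi_S\in\hg$. It acts on $\cW$ with eigenvalues $1,0,-1$, and we write $w=w_++w_0+w_-$ accordingly. The subspace $S$ is $w$-invariant if and only if $w_-=0$. We say that $\pi$ \emph{splits} $w$ if $w_+=w_-=0$. For $s\in\hg$ put $\ell_s(w):=\langle\theta(b)+\tau(w)+\tau(w)^*,s\rangle$. Then
\begin{equation}\label{basic}
\langle m(w),\pi\rangle=\ell_\pi(w)+|w_+|^2-|w_-|^2,\qquad \ell_{s'}(e^sw)=\ell_{s'}(w)\ \text{ if }[s,s']=0 .
\end{equation}

Given a decomposition $1=\sum\pi_a$ into mutually orthogonal projections splitting $w$, put
$$\pg:=\{s\in\hg\mid [s,\pi_a]=0,\ \langle s,\pi_a\rangle=0\ \ \forall a\}.$$
For $s\in\pg$, any $K$-equivariant map to $\hg$ sends $e^sw$ to an element commuting with the $\pi_a$. We use Brouwer's theorem in the following form. A continuous map $F$ from a closed ball of $\pg$ centered at $0$ to $\pg$ has a zero if, for each $s$ on the boundary, there is $\xi\in\hg$ with $\langle F(s),\xi\rangle>0$ and $\langle s,\xi\rangle>0$. Indeed, the linear homotopy from $F$ to the identity then has no zero on the boundary.

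\begin{pr}\label{king}
\begin{enumerate}
\item The orbit $Gw$ meets $Z(m)$ if and only if $w$ is polystable. The intersection is then a single $K$-orbit.
\item The stable locus $\cW^\st$ is open, $G/\C^*$ acts freely and properly on it, and $Q^\st=\cW^\st/G$.
\item If $w\in\cW_b$ and $y\in Gw\cap Z(m)$, then $|y|^2\le C(|\theta(b)|+|w|+|w|^2)$, with $C$ locally uniform in $b$.
\end{enumerate}
\end{pr}

\begin{proof}
Write $w=\sum w_\nu$ for the eigenvector decomposition under $s\in\hg$. By \eqref{basic},
\begin{equation}\label{mono}
\langle m(e^{\lambda s}w),s\rangle=\ell_s(w)+\sum_\nu\nu e^{2\lambda\nu}|w_\nu|^2 .
\end{equation}
This function of $\lambda$ has positive derivative unless $s\cdot w=0$. So if $w$ and $e^sw$ are both zeros of $m$, then $s\cdot w=0$. Since $G=Ke^{\hg}$, this proves uniqueness in (1). It also shows that the stabilizer $G_w$ of a zero $w$ is the complexification of $K_w$.

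Let $m(w)=0$, and decompose $1$ into minimal projections $\pi_a$ splitting $w$. By \eqref{basic}, every invariant $S$ has $d_w(S)=-|w_+|^2$. This vanishes for $S=\pi_aV$, and is negative for $0\ne S\subsetneq\pi_aV$ by minimality. Hence $w$ is polystable, and it is stable exactly when $K_w=S^1$.

Conversely let $w$ be polystable. Acting by $G$, we make the summands $S_a=\pi_aV$ orthogonal. Then $s\mapsto m(e^sw)$ maps $\pg$ to itself. Let $s\in\pg$ be a unit vector. If $w_\nu\ne0$ for some $\nu>0$, then \eqref{mono} tends to $+\infty$ with $\lambda$. Otherwise the sum $S^c$ of the eigenspaces of $s$ with eigenvalues $\le c$ is invariant for every $c$, and \eqref{mono} tends to
$$\ell_s(w)=-\int_\R\sum_ad_w(S^c\cap S_a)\,dc .$$
This is positive, because $s$ is not scalar on some $S_a$. By monotonicity and compactness, $\langle m(e^sw),s\rangle>0$ on a large sphere of $\pg$. Brouwer's theorem gives a zero.

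(2) At a stable zero $w$, the derivative $L$ of $\hg_0\ni s\mapsto m(e^sw)$ at $0$ satisfies $\langle Ls,s\rangle=2|s\cdot w|^2$, so it is invertible. Thus $(s,w)\mapsto e^sw$ is a local diffeomorphism $\hg_0\times Z(m)^\st\to\cW$. By (1) it is a bijection onto $\cW^\st$. Hence $\cW^\st$ is open and equals $(G/\C^*)\times_{K/S^1}Z(m)^\st$.

(3) We may assume $y=e^sw$. Let $\pi$ project onto the eigenspaces of $s$ with eigenvalues $>c$. Then $|y_-|\le|w_-|$, so \eqref{basic} gives $|y_+|^2\le|w|^2+|\ell_\pi(w)|$. Each component of $y$ of positive $s$-weight, mapping one eigenspace to another, occurs in one of these at most $\dim V$ vectors $y_+$. The other components have norm at most $|w|$.
\end{proof}

\subsection{Perturbations of $m$}\label{pert}

Let $U=\{w\in\cW\mid|w|<\epsilon\}$, and let $\cN\subset U$ be a closed subset with $G\cN\cap U=\cN$. A continuous $K$-equivariant map $\varphi:\cN\to\hg_0$ is \emph{admissible} if there is $C\geq1$ such that, for all $x\in\cN$ and all projections $\pi$,
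\begin{equation}\label{P}\tag{P}
\langle\varphi(x),\pi\rangle\ \ge\ \ell_\pi(x)+C^{-1}|x_+|^2-C|x_-|^2 .
\end{equation}
Replacing $\pi$ by $1-\pi$ gives
\begin{equation}\label{Pp}\tag{P$'$}
\langle\varphi(x),\pi\rangle\ \le\ \ell_\pi(x)+C|x_+|^2-C^{-1}|x_-|^2 .
\end{equation}
The map $m$ is admissible with $C=1$.

\begin{pr}\label{compare}
Let $\varphi_1,\varphi_2$ be admissible. There are constants $R,\epsilon'>0$ such that, for every $x\in Z(\varphi_1)$ with $|x|<\epsilon'$, there is $s\in\hg$ of operator norm at most $R$ with $e^sx\in Z(\varphi_2)$.
\end{pr}

\begin{proof}
Let $C$ be a constant for both maps. Choose $\delta$ with $e^\delta>C$, and put $R:=\delta\dim V$ and $\epsilon':=e^{-2R}\epsilon$. Then $e^sx\in\cN$ whenever $s$ has operator norm at most $R$.

Decompose $1$ into minimal projections $\pi_a$ splitting $x$. For $s\in\pg$, the inequalities \eqref{P}, \eqref{Pp} and formula \eqref{basic} give
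$$\langle\varphi_2(e^sx),\pi_a\rangle=\ell_{\pi_a}(e^sx)=\ell_{\pi_a}(x)=\langle\varphi_1(x),\pi_a\rangle=0 .$$
So $F(s):=\varphi_2(e^sx)$ takes values in $\pg$.

Let $s\in\pg$ have operator norm $R$. On some block $\pi_aV$ it has an eigenvalue $\pm R$, and also one of the opposite sign because $\langle s,\pi_a\rangle=0$. So two consecutive eigenvalues on this block differ by at least $\delta$. Let $\pi$ project onto the eigenspaces of the block above this gap. Then $\langle s,\pi\rangle>0$, and $\pi$ does not split $x$, by minimality of $\pi_a$. Since $x$ is block diagonal,
$$|(e^sx)_+|\ge e^\delta|x_+|,\qquad|(e^sx)_-|\le e^{-\delta}|x_-| .$$
Subtract \eqref{Pp} for $\varphi_1$ at $x$ from \eqref{P} for $\varphi_2$ at $e^sx$. The terms $\ell_\pi$ cancel, and
$$\langle F(s),\pi\rangle\ge(C^{-1}e^{2\delta}-C)|x_+|^2+(C^{-1}-Ce^{-2\delta})|x_-|^2>0 .$$
Hence $F$ has a zero in the ball.
\end{proof}

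\section{The holomorphic model theorem}

\subsection{The space $\cN$}\label{N}

Locally on $B$ we identify the $\cF_{i,b}$ with fixed smooth bundles, so that $\cE_b$ is given by a semiconnection $\db_b$ which induces $\cD$ and depends holomorphically on $b$. Fix $l>n+2$. Let $\cA^q$ be the holomorphic Hilbert bundle over $B$ whose fiber is the $L^2_{l-q}$-completion of $A^{0,q}(\End_0\cE_b)$, with a $K$-invariant norm $\|\cdot\|$. We have $\cA^0=\gg_0\oplus\cA^0_\perp$, where $\cA^0_\perp$ is defined by $\int_X\tr(u\xi)=0$ for all $\xi\in\gg$.

The map $\cA^0_{\perp,b}\oplus T_bB\to\cA^1_b$ sending $(u,v)$ to $\db_bu$ plus the derivative of $\db_b$ along $v$ is injective with closed range for $b\in T$, hence for $b$ near $T$. Its image is a holomorphic $G$-subbundle $\cI\subset\cA^1$. It lies in $\ker\db$ and does not depend on the local identifications.

On a Stein manifold, holomorphic Banach bundles have vanishing first cohomology \cite{Bu,Le}. So a holomorphic $G$-subbundle of a Hilbert bundle is the image of a holomorphic idempotent, which we can make equivariant by averaging over $K$. This is the only use of the Stein condition.

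\begin{lm}\label{slice}
There are a holomorphic $G$-invariant complement $\cS$ of $\cI$ in $\cA^1$, a quiver bundle $\cW$, and an equivariant holomorphic bundle map $p:\cS\to\cW$ such that $\tau\circ p=\tau$ and
\begin{equation}\label{ell}
\|\beta\|\le C(\|\db_b\beta\|+|p\beta|)\qquad\forall\beta\in\cS_b .
\end{equation}
If $h^1(\End_0\cE_b)$ is locally constant, $\cW$ can be taken as in Theorem \ref{main}(4).
\end{lm}

\begin{proof}
For any complement $\cS$, the operator $\db_t$ on $\cS_t$ has closed range and finite dimensional kernel, isomorphic to $H^1(\End_0\cE_t)/T_tB$. If $p$ is injective on this kernel, \eqref{ell} holds at $t$, and hence near $t$. By compactness of $T$ we can therefore take
$$p(\alpha):=(\tau(\alpha),\alpha(x_1),\dots,\alpha(x_N))$$
for finitely many points $x_j\in X$. The target is a quiver bundle, with $\tau$ the first component.

If $h^1$ is locally constant, $\cZ:=\ker\db\subset\cA^1$ is a holomorphic subbundle. Choose an equivariant holomorphic idempotent $\Pi$ with image $\cZ$. We can arrange that $\tau\Pi=\tau$. This is clear if $\sigma=0$. Otherwise choose a $\db$-closed form $\eta$ with $\sigma(\eta)=\Vol(X)$, so that $\tau(\eta\otimes\xi)=\xi$, and replace $\Pi$ by $\Pi+\eta\otimes\tau(1-\Pi)$. Now let $\cW$ be an invariant holomorphic complement of $\cI$ in $\cZ$, and put $\cS:=\cW\oplus\ker\Pi$ and $p:=\Pi|_\cS$.
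\end{proof}

Call $\alpha\in\cS_b$ \emph{integrable} if $\db_b\alpha+\alpha\wedge\alpha=0$. For a projection $\pi$ put $\alpha_+=\pi\alpha(1-\pi)$, $\alpha_-=(1-\pi)\alpha\pi$ and $\alpha_0=\alpha-\alpha_+-\alpha_-$. These forms lie in $\cS_b$. If $\alpha$ is integrable, then $\db_b\alpha_\pm=-\alpha_0\wedge\alpha_\pm-\alpha_\pm\wedge\alpha_0$. So \eqref{ell} gives $\epsilon_1>0$ such that integrable $\alpha,\alpha'\in\cS_b$ of norm at most $\epsilon_1$ satisfy
\begin{equation}\label{est}
\|\alpha-\alpha'\|\le C|p\alpha-p\alpha'|,\qquad\|\db_b\alpha_\pm\|\le C\|\alpha\|\,\|\alpha_\pm\|,\qquad\|\alpha_\pm\|\le C|p\alpha_\pm| .
\end{equation}
For small $\epsilon<\epsilon_1/C$ put $U:=\{|w|<\epsilon\}$ and
$$\cN:=\{\alpha\in\cS\mid\alpha\text{ integrable},\ \|\alpha\|\le\epsilon_1,\ p\alpha\in U\}.$$
By \eqref{ell}, the map $\alpha\mapsto(\db\alpha+\alpha\wedge\alpha,p\alpha)$ is an immersion near the zero section. With \eqref{est}, this shows that $p$ identifies $\cN$ with a closed complex subspace of $U$. We write $x=(b,\alpha)$ for its points, and $\cE_x$ for the bundle defined by $\db_x:=\db_b+\alpha$.

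For $x\in\cN$ and $s\in\hg$, the function $\lambda\mapsto|e^{\lambda s}x|^2$ is convex. If $e^sx\in U$, the path $e^{\lambda s}x$, $0\le\lambda\le1$, therefore stays in $U$. By \eqref{est} and continuity, $\|e^{\lambda s}\cdot\alpha\|$ stays below $C\epsilon<\epsilon_1$. Thus
\begin{equation}\label{convex}
G\cN\cap U=\cN,\qquad\cE_{\gamma x}\simeq\cE_x\ \text{ whenever }x,\gamma x\in\cN .
\end{equation}

Locally on $B$, the map $(b,\alpha)\mapsto\db_b+\alpha$ embeds a neighborhood of the zero section of $\cS$ in the space of semiconnections. Its tangent space at $x$ is complementary to $\db_x\cA^0_\perp$, and $\db_x$ is injective on $\cA^0_\perp$. Indeed, these conditions are open and hold for $x\in B$. By section \ref{slices}, the family $(\cE_x)$ is complete at every point and semiuniversal at the points of $B$. Also
\begin{equation}\label{end}
H^0(\End\,\cE_x)=\{\xi\in\gg\mid\xi\cdot x=0\}.
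\end{equation}
To see this, let $\xi+u\in\gg\oplus\cA^0_\perp$ be holomorphic. Then $\db_xu=[\xi,\alpha]\in\cS_b$, so $u=0$ and $[\xi,\alpha]=0$.

If $\cN$ is smooth at $t$, then $h^1(\End_0\cE_b)=\dim T_b\cN$ is constant near $t$. With the second choice in Lemma \ref{slice}, $\cN$ is then open in $\cW$ near $t$. This proves Theorem \ref{main}(4).

\subsection{The Hermite--Einstein equation on $\cN$}

By the implicit function theorem and Lemma \ref{op}, the $\cF_{i,b}$ have Hermite--Einstein metrics depending smoothly on $b$ near each $t\in T$. Such metrics are unique up to constants, so a partition of unity glues the local families. Let $h_b$ be the resulting metric on $\cE_b$. For a semiconnection on $\cE_b$, let $F^0$ be the trace-free curvature of its $h_b$-Chern connection. Note that $i\Lambda F^0(\db_b)=\theta(b)$.

By Lemma \ref{op} again, for $x=(b,\alpha)\in\cS$ near $T$ there is a unique small Hermitian $u(x)\in\cA^0_\perp$ such that
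$$\varphi(x):=i\Lambda F^0\big(e^{u(x)}\cdot(\db_b+\alpha)\big)\ \text{ belongs to }\hg_0 .$$
Here $\alpha$ need not be integrable. The maps $u$ and $\varphi$ are smooth and $K$-equivariant, and $\varphi(b,0)=\theta(b)$.

\begin{pr}\label{real}
After shrinking $B$ and $\epsilon$, the map $x\mapsto[\cE_x]$ induces a homeomorphism from $(\cN\cap Z(\varphi))/K$ onto an open neighborhood of $k(T)$ in $\cM^\pst$.
\end{pr}

\begin{proof}
Work near $t\in T$. Rescaling $h_b$ and applying a gauge transformation, we can write $h_b=h(\gamma_b\cdot,\gamma_b\cdot)$, where $\gamma_b$ is smooth in $b$, commutes with $G$, has determinant $1$, and $\gamma_t=1$. Consider the $h$-Chern connections of
$$\gamma_be^u\cdot(\db_b+\alpha),\qquad(b,\alpha)\in\cS,\quad u\in\cA^0_\perp\text{ Hermitian for }h_b ,$$
for $(b,\alpha,u)$ near $(t,0,0)$. Since $\cA^1_t=\cI_t\oplus\cS_t$, they form a $K$-invariant submanifold $\Sigma$ whose tangent space is complementary to the unitary gauge orbit. So $\Sigma$ is a slice. Its Hermite--Einstein elements are given by $x\in\cN$, $u=u(x)$, $\varphi(x)=0$. Hence our map is a local homeomorphism at each $t\in T$. It is injective on the compact set $T$, so it is injective near $T$.
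\end{proof}

\begin{lm}\label{adm}
After shrinking $B$ and $\epsilon$, the restriction $\varphi|_\cN$ is admissible.
\end{lm}

\begin{proof}
There are finitely many projections up to conjugation by $K$, and $T$ is compact. So we fix $\pi$ and work near a point $t\in T$, in a smooth equivariant trivialization of $\cS$. For $x=(b,\alpha)\in\cS$ put
$$\Phi(x):=\langle\varphi(x),\pi\rangle-\langle\theta(b),\pi\rangle-2\Re\sigma_g(\tr(\pi\alpha)).$$

{\it Step 1: $\Phi$ is quadratic in $\alpha_\pm$.} If $\alpha_\pm=0$, then $u(x)$ commutes with $\pi$, and $\pi E$ is a direct summand. The integral of $i\Lambda\,\tr F$ over this summand is not changed by $e^{u(x)}$, because $g$ is Gauduchon. Computing it for $\db_b+\alpha$ gives $\Phi(x)=0$. Moreover $\Phi$ is invariant under $1-2\pi\in K$, which changes the signs of $\alpha_\pm$. By Taylor's formula, as $x\to t$,
\begin{equation}\label{taylor}
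\Phi(x)=\Theta(\alpha_++\alpha_-)+o(1)\big(\|\alpha_+\|^2+\|\alpha_-\|^2\big),
\end{equation}
where $\Theta$ is a bounded real quadratic form.

{\it Step 2: computation of $\Theta(\alpha_+)$.} For $\alpha\in\cS_t$, Lemma \ref{op} gives a unique $v\in\cA^0_\perp$ such that $\hat\alpha:=\alpha-2\db_tv$ satisfies $\Lambda\partial_t\hat\alpha\in\gg$. We claim that
\begin{equation}\label{hess}
\Theta(\alpha)=\|\hat\alpha\|_{L^2}^2\qquad\text{if }\alpha=\alpha_+ .
\end{equation}
In this case $v=v_+$. Linearizing the equation for $u$ gives $u_\lambda:=u(t,\lambda\alpha)=\lambda(v+v^*)+O(\lambda^2)$. The semiconnection $\db_\lambda:=e^{u_\lambda}\cdot(\db_t+\lambda\alpha)$ preserves the subbundle $e^{u_\lambda}(\pi E)$. This subbundle is isomorphic to $(\pi E,\db_t)$, so it has the same slope as $\cE_t$. Its orthogonal projection is $\pi_\lambda=\pi+\lambda(v+v^*)+O(\lambda^2)$, and
$$\db_\lambda\pi_\lambda=\lambda\big(\db_t(v+v^*)+[\alpha-\db_t(v+v^*),\pi]\big)+O(\lambda^2)=-\lambda\hat\alpha+O(\lambda^2).$$
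The Chern--Weil formula \eqref{CW} gives
$$\int_X\tr\big(\pi_\lambda\,\varphi(t,\lambda\alpha)\big)=\lambda^2\|\hat\alpha\|^2_{L^2}+O(\lambda^3).$$
Now $\varphi(t,\lambda\alpha)=O(\lambda)$ lies in $\gg$, and $v+v^*$ is orthogonal to $\gg$. So replacing $\pi_\lambda$ by $\pi$ changes the left side by $O(\lambda^3)$. Since $\theta(t)=0$ and $\tr(\pi\alpha)=0$, this proves \eqref{hess}.

{\it Step 3: use of integrability.} The seminorm $\beta\mapsto\|\hat\beta\|_{L^2}$ is a norm on $\cS_t$, because $\cS_t$ contains no non-zero exact form. As for \eqref{ell}, we get $\|\beta\|\le C(\|\db_t\beta\|+\|\hat\beta\|_{L^2})$ on $\cS_t$. For $x\in\cN$ near $t$, \eqref{est} gives $\|\db_t\alpha_+\|=o(1)\|\alpha_+\|$. Hence $\Theta(\alpha_+)\ge c\|\alpha_+\|^2$ with $c>0$, and \eqref{taylor} yields
\begin{equation}\label{low}
\Phi(x)\ge\tfrac c2\|\alpha_+\|^2-C\|\alpha_+\|\,\|\alpha_-\|-C\|\alpha_-\|^2 .
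\end{equation}
If $\sigma=\sigma_g$, then $\Phi(x)=\langle\varphi(x),\pi\rangle-\ell_\pi(x)$. If the degree is topological, the two sides differ by $2\Re\sigma_g(\tr(\pi\alpha))$. In that case $|\sigma_g(\beta)|\le C\|\db\beta\|$, since $\sigma_g$ vanishes on $\ker\db$ and $\db$ has closed range. Integrability gives $\db\,\tr(\pi\alpha)=-\tr(\alpha_+\wedge\alpha_-)$, so the difference is $O(\|\alpha_+\|\,\|\alpha_-\|)$.

In both cases $\langle\varphi(x),\pi\rangle-\ell_\pi(x)$ satisfies \eqref{low}. Absorb the cross term by Young's inequality. By \eqref{est}, $\|\alpha_\pm\|$ and $|x_\pm|$ are comparable, and \eqref{P} follows.
\end{proof}

\subsection{The construction of the isomorphism}\label{constr}

\begin{proof}[Proof of Theorem \ref{main}]
Apply Proposition \ref{compare} to $(m,\varphi)$ and to $(\varphi,m)$, with common constants $R$, $\epsilon'$. Put $\cN':=\{x\in\cN\mid|x|<e^{-2R}\epsilon'\}$. At the end we replace $U$ by a smaller tube.

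(2) For $x\in\cN'\cap Z(m)$ there is $s$ of norm at most $R$ with $e^sx\in Z(\varphi)$. So $\cE_x\simeq\cE_{e^sx}$ is polystable, and $\chi$ is defined on $(\cN'\cap Z(m))/K$.

Let $x_j\to x$ in $\cN'\cap Z(m)$. Every subsequence of the corresponding $s_j$ has a further subsequence converging to some $s$. Along it $e^{s_j}x_j\to e^sx$ in $Z(\varphi)$, so $[\cE_{x_j}]\to[\cE_x]$ by Proposition \ref{real}. Thus $\chi$ is continuous.

If $\cE_x\simeq\cE_{x'}$, the corresponding zeros of $\varphi$ lie in one $K$-orbit. Then $x'\in Gx$, so $x'\in Kx$ by Proposition \ref{king}. Thus $\chi$ is injective.

Finally let $[\cE_j]\to[\cE_x]$ in $\cM^\pst$. By Proposition \ref{real}, for large $j$ we have $\cE_j\simeq\cE_{y_j}$ with $y_j\in Z(\varphi)$ and $y_j\to e^sx$. Since $|e^sx|<\epsilon'$, there are $s_j'$ of norm at most $R$ with $x_j:=e^{s'_j}y_j\in Z(m)$. The sequence $(x_j)$ is relatively compact, and its limit points lie in $Gx\cap Z(m)=Kx$. So $x_j\in\cN'$ for large $j$, and $[x_j]\to[x]$. Thus $\chi$ is a homeomorphism onto an open set.

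(1) By \eqref{est}, a subspace $S$ is $x$-invariant if and only if $\pi_SE$ is a holomorphic subbundle of $\cE_x$. In that case $\tr(\pi_S\alpha)$ is $\db$-closed, and
$$d_x(S)=\deg(\pi_SE,\db_x)-\tfrac{\rk(\pi_SE)}r\deg\cD .$$
So if $\cE_x$ is stable or semistable, so is $x$. If $\cE_x$ is polystable, its decomposition into stable summands is given by idempotents of $\gg$, by \eqref{end}. Hence $x$ is polystable.

Conversely let $x$ be polystable. If $x$ is close to $T$, Proposition \ref{king}(3) shows that $Gx$ meets $Z(m)$ inside $\cN'$. By \eqref{convex} and (2), $\cE_x$ is polystable. If $x$ is stable, $\cE_x$ is also simple by \eqref{end}, so it is stable.

If $x$ is semistable, choose a maximal chain of invariant subspaces with $d_x=0$. The block diagonal part $x^\gr$ of $x$ is polystable. It is the limit of a path $e^{\lambda s}x$ along which the norm does not increase, so it lies in $\cN$. The graded bundle of the corresponding filtration of $\cE_x$ is the polystable bundle $\cE_{x^\gr}$. Hence $\cE_x$ is semistable.

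(3) By (1), $\chi$ matches the stable loci. Let $x\in\cN\cap Z(m)$ be stable, and let $Y\subset\cW$ be a complex submanifold through $x$ complementary to $Gx$. By Proposition \ref{king}(2) and \eqref{convex}, $Y\cap\cN$ is a chart of the stable locus of the model, a subspace of $\cW^\st/G$. The submanifold $p^{-1}(Y)\subset\cS$ is complementary to $Gx$ in $\cS$, and hence to the complex gauge orbit of $\db_x$. Its integrable locus near $x$ is $Y\cap\cN$, which is therefore also a chart of $\cM^\st$ (section \ref{slices}). In these charts $\chi$ is the identity.
\end{proof}

\subsection{The blowups}

\begin{proof}[Proof of Theorem \ref{blow}]
By Theorem \ref{main}(4) we have $\cN=U\subset\cH'\oplus\cH''$, and $\tau=0$ on $\cW$ by equivariance. Let $\pi$ be the projection onto $\cF_1$. Then $\langle m,\pi\rangle=2f+|y'|^2-|y''|^2$, and $\hg_0$ is a line, so $Q$ is the flip passage. Since $T_tB$ contains $H^1(\cO_X)\otimes\gg_0$ and the degree is not topological, $df\ne0$ near $T$.

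Let $(\varphi_1,\varphi_2)$ be $(m,\varphi)$ or $(\varphi,m)$. The functions $\langle\varphi_j,\pi\rangle$ are smooth, $S^1$-invariant, and equal to $2f$ on $B$. So $Z(\varphi_j)$ is a hypersurface transverse to $B$. Its spherical blowup $\hat Z(\varphi_j)$ along $Z(f)$ is its preimage in the blowup $\{(b,\rho,y)\mid\rho\ge0,\ |y|=1\}$ of $\cW$ along $B$. By the proof of Proposition \ref{real}, $Z(\varphi)$ is locally the manifold of Hermite--Einstein connections in a slice. Hence $\hat Z(\varphi)/S^1$ is the open subset of $\hat\cM$ under consideration.

The $\langle\varphi_j,\pi\rangle$ are even along the fibers, so
$$F(b,\rho,y,\lambda):=\rho^{-2}\big\langle\varphi_2(\rho e^{\lambda\pi}y)-\varphi_1(\rho y),\pi\big\rangle$$
extends smoothly to $\rho=0$. By $S^1$-invariance, the fiberwise quadratic part of $\langle\varphi_2,\pi\rangle$ has the form $\Theta'(y')-\Theta''(y'')+\Re\beta(y',y'')$, with $\Theta',\Theta''$ Hermitian and $\beta$ bilinear. By \eqref{P} and \eqref{Pp}, $\Theta'$ and $\Theta''$ are positive definite. Thus
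$$\partial_\lambda F|_{\rho=0}=2e^{2\lambda}\Theta'(y')+2e^{-2\lambda}\Theta''(y'')>0 ,$$
and $\partial_\lambda F>0$ for $|\lambda|\le2R+1$ and small $\rho$.

At a point of $\hat Z(\varphi_1)$ with $\rho>0$, Proposition \ref{compare} gives a zero of $F$ with $|\lambda|\le2R$. By continuity there is one for $\rho=0$ too. It is unique, and it is a smooth function on $\hat Z(\varphi_1)$ by the implicit function theorem. We obtain a smooth equivariant map
$$\hat Z(\varphi_1)\to\hat Z(\varphi_2),\qquad(b,\rho,y)\mapsto\Big(b,\ \rho|e^{\lambda\pi}y|,\ \frac{e^{\lambda\pi}y}{|e^{\lambda\pi}y|}\Big),$$
defined near the fibers over $T$. By uniqueness, the two maps obtained in this way are mutually inverse. They preserve $b$, and for $\varphi_1=m$ the map lifts $\chi$.
\end{proof}

\begin{re}
In the situation of \cite{Te3}, the forms $\alpha\in\cZ_t$ with $\Lambda\partial_t\alpha=0$ form a real analytic bundle over the circle $T$. It extends holomorphically near $T$, and can serve as $\cW$ in Lemma \ref{slice}. Then $u$ vanishes to second order along the fibers over $T$, and the quadratic part of $\langle\varphi,\pi\rangle$ is $\|y'\|^2_{L^2}-\|y''\|^2_{L^2}$. With the $L^2$-metric on $\cW|_T$ we get $\lambda=0$ on the boundary. So the boundary map is the standard identification used in \cite{Te3}.
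\end{re}

\section{Extending the complex structure}

In sections \ref{top} and \ref{nontop}, $B$ is a point, $W:=H^1(\End_0\cE)$, and $q:W\to W\git G$ is the invariant theory quotient. We use the following facts \cite{Sc,He}. The set $Z(\mu)$ consists of the points of minimal norm in the fibers of $q$, and $Z(\mu)/K\to W\git G$ is a homeomorphism. If $O\subset W\git G$ is open and $Y\subset q^{-1}(O)$ is a closed invariant analytic set, then $q(Y)$ is analytic in $O$, and its holomorphic functions are locally the invariant holomorphic functions on $Y$.

\subsection{Topological degree}\label{top}

\begin{proof}[Proof of Theorem \ref{ext}(1)]
Here $m=\mu$, and every $x$ is semistable. The set $q(U)$ is open, and $GU=q^{-1}(q(U))$. By \eqref{convex}, $G\cN$ is a closed analytic subset of $GU$. So $(\cN\cap Z(\mu))/K=q(G\cN)$ is a reduced complex space, which we use as a chart. By section \ref{constr}, $\chi(q(x))=[\gr\,\cE_x]$ for $x\in\cN$, where $\gr$ denotes the Jordan--Hölder graded bundle.

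Let $(\cE'_y)$ be a holomorphic family over a reduced base, with $\cE'_{y_0}$ polystable and in this chart. By completeness, near $y_0$ the family is induced by a holomorphic map $F$ to $\cN$. Hence
\begin{equation}\label{univ}
y\mapsto\chi^{-1}[\gr\,\cE'_y]=q(F(y))\quad\text{is holomorphic near }y_0 .
\end{equation}
Apply this to the family of a second chart $q'(G\cN')$, and let $\psi$ be the transition map. The invariant map $\psi\circ q'$ is holomorphic near each point of $Z(\mu)$ in its domain. Every orbit in the domain has such a point in its closure, so $\psi\circ q'$ is holomorphic. Therefore $\psi$ is holomorphic. Theorem \ref{main}(3) identifies the structure on the stable locus.
\end{proof}

\subsection{Non-topological degree}\label{nontop}

Let $\cE$ be unobstructed. Near $[\cE]$ we replace $\cM^\pst$ by $Q=Z(m)/K$. With $\eta$ as in Lemma \ref{slice}, we have $W=(\eta\otimes\gg_0)\oplus W'$, where $W'=\ker\tau$. Write $w=(z,w')$ with $z=\tau(w)$. The off-diagonal matrix entries of $w'$ correspond to the arrows of $\Gamma$. The degree $d_w(S)$ is the real part of the trace of $z|_S$, with positive weights on the $V_i$.

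If $\Gamma$ is disconnected, there are two possibilities. Either the $V_i$ fall into two groups with no arrows between them, or there is a single $V_i$, of dimension at least $2$, and $W=\mathfrak{sl}(V)$. In the first case every $w$ splits. In the second, $z$ has an eigenline with $d_w\ge0$. So no point is stable.

\begin{proof}[Proof of Theorem \ref{ext}(2)]
{\it Necessity.} Let $\Gamma'$ be a subgraph of $\Gamma$ containing all the vertices, with positive numbers $c_a$ on its arrows. Choose $z\in\gg_0$ diagonal, with distinct eigenvalues, and with real part such that
$$\ell_{\pi_v}(z,0)=\sum_{a\text{ leaves }v}c_a-\sum_{a\text{ enters }v}c_a$$
for each vertex $v$. Let $w'$ be supported on $\Gamma'$. The invariant subspaces of $(z,w')$ are spanned by the sets of vertices which no non-zero arrow leaves. If all the arrows of $\Gamma'$ are non-zero, such a set has degree $-\sum c_a$, summed over the entering arrows. So $(z,w')$ is polystable, with one stable summand for each component of $\Gamma'$. Multiplying $(z,w')$ by a small positive number preserves this. By Proposition \ref{king}(3), it moves the corresponding point of $Q$ close to the origin.

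Suppose that $\Gamma$ has a non-oriented cycle. Take $\Gamma'$ connected, with this as its only cycle, and take the $c_a$ rational and generic. For fixed $z$, our stability for $w'$ is King stability for $\Gamma'$, with dimension vector $(1,\dots,1)$ and a generic weight. As $\Gamma'$ has no oriented cycle, the moduli space of stable $w'$ is a non-empty projective curve \cite{Ki}. It maps holomorphically and injectively to $Q^\st$. After rescaling, we find compact curves of $Q^\st$ in every neighborhood of the origin. This is impossible in a complex space.

Suppose that an arrow lies on no cycle, and let $\Gamma'$ be its complement. We obtain points $x\in Z(m)$ arbitrarily close to $0$ with two non-isomorphic stable summands, so that $K_x/S^1$ is a circle. Near $0$, the set $Z(m)$ is a manifold, because $d_0m$ is onto. As a representation of this circle, the normal space to $Kx$ in $Z(m)$ has the same non-trivial part as $W'$. This part is one complex line, given by the removed arrow. So near $[x]$ the space $Q$ is homeomorphic to $\R^j\times[0,\infty)$, with $[x]$ on the boundary. Its local homology at $[x]$ vanishes, which does not happen in a complex space.

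{\it Sufficiency.} Suppose that the condition holds. We show that $q:Q\to W\git G$ is a homeomorphism. It is then biholomorphic on $Q^\st$, because it is holomorphic there and $W\git G$ is normal.

The map is proper. Indeed, if $q(w)$ is bounded, then $Gw$ contains a point of bounded norm, and Proposition \ref{king}(3) applies. The graph $\Gamma$ is strongly connected, so a generic $w$ has no proper invariant subspace and is stable. Thus the image is dense, and $q$ is onto. It remains to prove that the orbit of $w\in Z(m)$ is determined by $q(w)$.

Two cycles of $\Gamma$ share at most one vertex. Otherwise two vertices are joined by three disjoint paths, and the three cycles they form cannot all be oriented. Suppose that $\dim V_i\ge2$. Two vertices $v,v'$ of $V_i$ have the same arrows to and from any third vertex, so a triangle $vv'u$ or a quadrilateral $vuv'u'$ is never oriented. This leaves two cases.

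In the first, $v$ and $v'$ are joined, and $\Gamma$ is a single cycle of length 2. Apart from invariant coordinates, $w$ is a pair $(z,w')\in\mathfrak{sl}_2^2$. If $w$ is semisimple, $q(w)$ determines it. Otherwise it has an invariant line on which $z$ has negative real part. Then $z$ can be diagonalized, with $w'$ triangular and off-diagonal entry $1$, and $q(w)$ again determines $w$.

In the second, every $V_i$ of dimension at least 2 is a \emph{leaf}: its vertices are not joined to each other, and they are joined, by one arrow each way, to a single vertex, whose space $V_j$ is a line. The loops at one dimensional vertices are invariants. The rest of $w$ consists of cycles through one dimensional vertices, and of leaves. These blocks form a tree and meet at one dimensional vertices. So isomorphisms of blocks can be rescaled to agree, and we may treat each block separately.

Consider a cycle with arrows $w_1,\dots,w_N$. Removing them leaves $N$ components, whose projections $\pi_j$ are central in $\gg$. The functions $\ell_{\pi_j}$ are $G$-invariant, so by \eqref{basic} $q(w)$ determines the differences $|w_j|^2-|w_{j+1}|^2$. It also determines $w_1\cdots w_N$. These data determine the $|w_j|$, and then the block up to isomorphism.

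A leaf is a triple $(z,y',y'')\in\End V_i\times V_i\times V_i^*$. The characteristic polynomial of $z$ and the rational function $y''(\lambda-z)^{-1}y'$ are invariants. An eigenvector of $z$ killed by $y''$ spans an invariant subspace. So its eigenvalue has real part $\le0$, and in case of equality it spans a direct summand, by \eqref{basic}. Dually, an eigenvector of the transpose of $z$ killing $y'$ has an eigenvalue of real part $\ge0$, with the same conclusion in case of equality. The triple is therefore the direct sum of four triples:
\begin{itemize}
\item one with $z$ diagonal and imaginary, and $y'=y''=0$;
\item one with imaginary spectrum, and both $y'$ and $y''$ cyclic;
\item one with spectrum in $\{\Re\lambda<0\}$, and $y'$ cyclic;
\item one with spectrum in $\{\Re\lambda>0\}$, and $y''$ cyclic.
\end{itemize}
Partial fractions give the rational function of each summand. The characteristic polynomial of the second summand is the denominator of its function, and those of the others are then read off from that of $z$. Finally, a triple with $y'$ or $y''$ cyclic is determined by these two invariants, as one sees in the basis $y',zy',z^2y',\dots$ or its dual analogue. So $q(w)$ determines the leaf.
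\end{proof}

\subsection{An elliptic curve of reductions with no global model}

\begin{proof}[Proof of Proposition \ref{counter}]
Let $Y$ be an elliptic curve. Let $X$ be the blowup of $Y\times\P^1$ at two points lying over distinct points $c_1,c_2\in Y$, with exceptional curves $D_1,D_2$ and projection $\varpi:X\to Y$. Take a Kähler metric giving $D_1$ and $D_2$ the same area. Put $B=T=\Pic^0(Y)$ and
$$\cE_L:=\varpi^*L(D_1)\oplus\varpi^*L^{-1}(D_2),\qquad L\in T .$$
One has $R\varpi_*\cO(D_1-D_2)=\cO_Y(-c_2)$, and symmetrically. Hence $H^2(\End_0\cE_L)=0$, and $\cW=\cH'\oplus\cH''$, where the line bundles $\cH'$, $\cH''$ have fibers $H^1(Y,L^2(-c_2))$ and $H^1(Y,L^{-2}(-c_1))$.

Let $\mathcal P$ be the normalized Poincaré bundle on $T\times Y$, and $p_1$ the projection to $T$. There is an exact sequence
$$0\to\mathcal P^2|_{T\times\{c_2\}}\to\cH'\to R^1p_{1*}\mathcal P^2\to0 .$$
The first term has degree $0$ and the last is torsion of length 4. So $\deg\cH'=4$, and likewise $\deg\cH''=4$. Here $m=\mu$, and $Q$ is the total space of the line bundle $N:=\cH'\otimes\cH''$, of degree 8. Its stable locus is the complement of the zero section.

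By section \ref{top}, $\cM^\pst$ is a smooth complex surface near $k(T)$. An embedding $\chi$ as in the statement would be holomorphic everywhere by Riemann's extension theorem, hence biholomorphic onto its image.

Restrict bundles to a curve $Y\times\{\mathrm{pt}\}$ disjoint from $D_1\cup D_2$. This gives a holomorphic map $\phi$ from a neighborhood of $k(T)$ to the moduli space $\Pic^0(Y)/\{\pm1\}\simeq\P^1$ of semistable rank 2 bundles on $Y$ with trivial determinant. The map $\phi\circ k$ is the double cover. The fiber derivative of $\phi\circ\chi$ along $T$ is a section of $N^{-1}\otimes(\phi\circ k)^*T_{\P^1}$, of degree $-8+4$, so it vanishes. Therefore $d\phi=0$ at the ramification point $[\cE_\cO]$.

Now let $\mathcal V_v$ be the trivial rank 2 bundle on $Y$ with the semiconnection
$$\db+v\begin{pmatrix}0&1\\1&0\end{pmatrix}d\bar\zeta ,$$
where $\zeta$ is a flat coordinate on $Y$. Let $\cE'_v$ be the sheaf of sections of $\varpi^*\mathcal V_v$ with at most simple poles along $D_1$ and $D_2$, the polar part along $D_j$ lying in the $j$-th coordinate line. This is a holomorphic family of bundles with $\cE'_0=\cE_\cO$, and $\mathrm{diag}(1,-1)$ induces $\cE'_v\simeq\cE'_{-v}$. By \eqref{univ}, $[\gr\,\cE'_v]=\gamma(v^2)$ for a holomorphic germ $\gamma:(\C,0)\to\cM^\pst$. But $\phi(\gamma(v^2))=[\mathcal V_v]$, and $v^2$ is a local coordinate on $\Pic^0(Y)/\{\pm1\}$. So $d\phi\ne0$ at $[\cE_\cO]$, a contradiction.
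\end{proof}

\section{Appendix}

\subsection{The linearized equation}

We normalize pointwise norms by $|\beta|^2=i\Lambda\,\tr(\beta^*\wedge\beta)$ for $(0,1)$-forms, and $|\beta^*|=|\beta|$. Let a semiconnection on $E$ with determinant $\cD$ preserve a subbundle $E'$, with orthogonal projection $\pi'$. The Chern--Weil formula reads
\begin{equation}\label{CW}
\int_X\tr(\pi'\,i\Lambda F^0)=\deg E'-\tfrac{\rk\,E'}r\deg\cD+\|\db\pi'\|_{L^2}^2 .
\end{equation}
It involves only the $(1,1)$-part of the curvature, so it does not require integrability.

\begin{lm}\label{op}
Let $A$ be a Hermite--Einstein connection on $\cE$, and let $P:=-i\Lambda\partial_A\db_A$ act on $\End\,\cE$. Then $\ker P=\gg$ consists of the parallel endomorphisms, and $P$ is an isomorphism between the orthogonal complements of $\gg$ in $L^2_l$ and in $L^2_{l-2}$. It commutes with taking adjoints, and $2P$ is the derivative at $0$ of $u\mapsto i\Lambda F(e^u\cdot\db_A)$ on Hermitian endomorphisms.
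\end{lm}

\begin{proof}
Since $\Lambda F_A$ is central, $P=i\Lambda\db_A\partial_A$, so $(Pu)^*=Pu^*$. The derivative of $i\Lambda F$ in a direction $\beta\in A^{0,1}(\End\,\cE)$ is $i\Lambda\partial_A\beta+(i\Lambda\partial_A\beta)^*$, and we take $\beta=-\db_Au$. Integrating $i\Lambda\db\partial|u|^2=2\Re(Pu,u)-|d_Au|^2$ shows that $\ker P$ consists of parallel sections. For parallel $\xi$ one has $\int_X\tr(\xi Pu)=\int_Xi\Lambda\db\partial\,\tr(\xi u)=0$. As $P$ is elliptic of index $0$, its image is $\gg^\perp$.
\end{proof}

\subsection{Slices}\label{slices}

We have used the following standard results \cite{DK,Ko,LO,LT}, in Sobolev completions and with fixed determinant. The moduli spaces do not depend on the Sobolev index.

Let $\Sigma$ be a complex submanifold of the space of semiconnections, through an integrable point $\db_0$. Suppose that $T_{\db_0}\Sigma$ is complementary to $\db_0(\mathcal U)$, where $\mathcal U$ is a closed space of trace-free endomorphisms on which $\db_0$ is injective. Then $(u,\db)\mapsto e^u\cdot\db$ is a local biholomorphism from $\mathcal U\times\Sigma$ to the space of semiconnections. Hence the integrable locus of $\Sigma$ is a complete deformation of $\db_0$. If $\db_0(\mathcal U)$ is the whole image of $\db_0$, this deformation is semiuniversal. If moreover $\db_0$ is stable, it is a chart of $\cM^\st$.

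Let $A$ be a unitary connection with stabilizer $K_A$. Let $\Sigma$ be a small $K_A$-invariant submanifold through $A$, with tangent space complementary to the unitary gauge orbit. Then $\Sigma/K_A$ is homeomorphic to a neighborhood of $[A]$ in the space of gauge classes. Any two such slices are equivariantly diffeomorphic near $A$, by a map which moves each connection within its orbit. Spherical blowups are functorial for diffeomorphisms \cite{AK}, so $\hat\cM$ does not depend on the slices.

\end{document}
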